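\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\brqp}{\overline{\mathbb{Q}}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\tT}{\widetilde{\mathcal{T}}_2}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Dr}{\mathbf{D}_{\mathrm{rig}}}
\newcommand{\Dst}{D_{\mathrm{st}}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that semi-stable representations\\ are limits of crystalline ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

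\begin{document}
\maketitle

\begin{abstract}
Chitrao, Ghate and Yasuda proved that the semi-stable representation $V^*_{k,\sL}$, for
$k \geq 3$, is the limit of an explicit sequence of crystalline representations in the blow-up
space of Colmez and Chenevier. We give a short proof which treats all $\sL \in \PP^1$ at once.
An extension class on the exceptional fiber has two residues. The cocycle relation shows that
they are its homogeneous coordinates in the blow-up. For $V^*_{k,\sL}$ they are the constant
terms of two power series, and can be read off from the filtered module. No basis of a
cohomology group, duality theorem or reciprocity law is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p$ is an odd prime and the coefficient field $E$ is finite over $\qp$, with a
chosen element $\sqrt{p} \in E$. Fix an integer $k \geq 3$, and put $r = k-2$ and
$\alpha = p^{r/2}$. Two families of representations of $\mathrm{Gal}(\brqp/\qp)$ will concern us.

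For an integer $l \geq 2$ and $a \in E$ with $v_p(a) > 0$, write $V_{l,a}$ for the irreducible
two-dimensional crystalline representation with Hodge--Tate weights $(0,l-1)$ such that
$\varphi$ has characteristic polynomial $X^2 - aX + p^{l-1}$ on $D_{\mathrm{cris}}(V^*_{l,a})$.

For $\sL \in \PP^1(E)$, put $(L_1,L_2) = (\sL,1)$ if $\sL \neq \infty$ and $(L_1,L_2) = (1,0)$
if $\sL = \infty$. Write $V_{k,\sL}$ for the semi-stable representation such that
$\Dst(V^*_{k,\sL}) = Ee_1 \oplus Ee_2$, where
\[
  \varphi e_1 = p\alpha\, e_1, \qquad \varphi e_2 = \alpha\, e_2, \qquad
  Ne_1 = L_2\, e_2, \qquad Ne_2 = 0,
\]
the filtration jumps at $0$ and $k-1$, and $\Fil^{k-1} = E(e_1 + L_1e_2)$.

\subsection{Notation}

\begin{itemize}
\item $v_p(p) = 1$, $\log p = 0$ and $q = 1 - 1/p$.
\item The monodromy operator on $B_{\mathrm{st}}$ is normalized by
  $N(\log[\tilde{p}]) = 1$.\footnote{The opposite sign would replace $\sL$ by $-\sL$. Our choice
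  agrees with \cite[Remark 6.6]{CGY}, where $\sL$ is the negative of the classical invariant.
  Indeed, let $\epsilon, \tilde{Q}$ be the usual basis of the Tate module of a Tate curve with
  parameter $Q$. Then $\Dst$ has the basis $e_2 = t^{-1}\epsilon$,
  $e_1 = (\log[\tilde{Q}]\,e_2 - \tilde{Q})/v_p(Q)$, with $Ne_1 = e_2$, and its Hodge line is
  spanned by $e_1 - (\log Q/v_p(Q))\,e_2$.}
\item $\sT$ is the rigid space of continuous characters of $\qp^*$. The character $x$ is the
  identity, $\chi = x|x|$ is the cyclotomic character, and $\mu_y$ is the unramified character
  with $\mu_y(p) = y$.
\item $\gamma$ is a topological generator of $\Gamma = \mathrm{Gal}(\qp(\mu_{p^\infty})/\qp)$.
  Thus $\chi(\gamma)$ topologically generates $\zp^*$, and $\log\chi(\gamma) \neq 0$.
\item $\R_A$ is the Robba ring in the variable $T$ over an affinoid algebra $A$, and $\R_A^+$ is
  its subring of functions on the open unit disc. We put $t = \log(1+T)$.
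\item The operators $\varphi$, $\gamma$, $\psi$ on $\R_A$ are given by
  $\varphi(T) = (1+T)^p - 1$, $\gamma(T) = (1+T)^{\chi(\gamma)} - 1$ and
  \begin{equation}\label{psi}
    p\,\varphi\psi(f) = \sum_{\eta^p = 1} f\bigl(\eta(1+T) - 1\bigr).
  \end{equation}
  They preserve $\R_A^+$, and $\varphi t = pt$, $\gamma t = \chi(\gamma)t$,
  $\psi(\varphi(f_1)f_2) = f_1\psi(f_2)$.
\item $\R_A(\delta)$ is the rank one $(\varphi,\Gamma)$-module of $\delta \in \sT(A)$. Put
  $d_1 = \delta(p)\varphi - 1$ and $d_2 = \delta(\chi(\gamma))\gamma - 1$. A \emph{cocycle} is a
  pair $(c_1,c_2) \in \R_A^2$ with $d_2c_1 = d_1c_2$. Cocycles modulo the pairs $(d_1f,d_2f)$
  form the group $H^1(\R_A(\delta))$, which classifies extensions of $\R_A$ by $\R_A(\delta)$.
\end{itemize}

\subsection{The limit theorem}

Remove from $\sT \times \sT$ the pairs with $\delta_1\delta_2^{-1} = x^{-i}$, $i \geq 0$, and
blow up the locus of pairs with $\delta_1\delta_2^{-1} = x^i\chi$, $i \geq 0$. By work of Colmez
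\cite{Col08} and Chenevier \cite{Che}, the resulting space $\tT$ parameterizes the non-split
extensions of $\R_E(\delta_2)$ by $\R_E(\delta_1)$. The duals of the representations above
therefore give points of $\tT$, as we recall in Section~\ref{points}. Our aim is to prove the
following theorem of Chitrao, Ghate and Yasuda.

\begin{theorem}[{\cite[Theorem 1.1]{CGY}}]\label{main}
Let $k \geq 3$ and $\sL \in \PP^1(E)$. Define
\[
  (k_n,a_n) =
  \begin{cases}
    \bigl(k + p^n(p-1),\ p^{r/2}(1 + \sL p^n(p-1)/2)\bigr) & \text{if } \sL \neq \infty,\\[2pt]
    \bigl(k + p^{n^2}(p-1),\ p^{r/2}(1 + p^n)\bigr) & \text{if } \sL = \infty.
  \end{cases}
\]
As $n \to \infty$, the point of $\tT(E)$ attached to $V^*_{k_n,a_n}$ tends to the point attached
to $V^*_{k,\sL}$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The theorem carries information about reductions modulo $p$ from crystalline to
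  semi-stable representations \cite{CGY}, and in the other direction \cite{Gha}. We do not
  revisit these applications.
\item It is a relative of the formula of Greenberg--Stevens \cite{GS}, generalized by Colmez
  \cite{Col10}, Benois \cite{Ben10} and Pottharst \cite{Pot}, which writes $\sL$ as a logarithmic
  derivative. The variant of that formula in \cite[\S 6.2]{CGY} comes out of our proof as well
  (Section~\ref{proof}).
\end{enumerate}

\subsection{Locating the semi-stable point}

Finding the limit of the crystalline points is elementary. The difficulty is to say where
$V^*_{k,\sL}$ lies on the exceptional fiber. For this we attach to a cocycle $(c_1,c_2)$ the
residues of $t^rc_1\,dt$ and $t^rc_2\,dt$, and compute them in two ways. In
Section~\ref{fiber}, we take the residue of the relation $d_2c_1 = d_1c_2$ and obtain the
equation of the blow-up. In Section~\ref{semistable}, we write the cocycle of $V^*_{k,\sL}$
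using a function on the \emph{whole} open unit disc. After one application of $\psi$, each
residue then comes from a single simple pole at $T = 0$.

The original proof \cite[\S\S 3--6]{CGY} constructs one of Colmez's interpolating functions as
an infinite sum of infinite products, and finds a second one modulo $t$ from computations of
Benois. It then compares two bases of $H^1(\R_{\qp}(x^r\chi))$, produces a generator of the
cohomology of the universal family by means of the $(\psi,\Gamma)$-complex, and quotes
\cite[Propositions 4.13 and 4.18]{Col08} to return to filtered modules. None of these steps is
needed here.

For finite $\sL$ one could instead apply Pottharst's theorem \cite{Pot} to Chenevier's family.
His argument is brief, but it rests on Kummer theory, local class field theory, Tate duality and
the comparison of Galois cohomology with $(\varphi,\Gamma)$-cohomology. It also needs a separate
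computation, stated there without proof, relating the Kummer class to the Hodge filtration. Our
argument starts from the Hodge filtration and uses none of these tools.

Several ingredients are borrowed. The residue functional is that of Benois
\cite[\S 1.5]{Ben11}, and it is applied to families in \cite[\S 5]{CGY}.
Proposition~\ref{coordinates} is a form, on cocycles, of the vanishing of a cup product used in
\cite{GS, Ben10, Pot}. The description of semi-stable $(\varphi,\Gamma)$-modules by interpolating
functions is due to Colmez \cite[\S\S 2.6, 2.7, 4.6]{Col08}, and the values in
Proposition~\ref{residues} agree with those in \cite[Proposition 3.5]{CGY}. Our contribution is
the two shortcuts described in the first paragraph.

Apart from the results of Section~\ref{points}, which are needed to state the theorem, we quote
two general facts: Berger's description of $\Dr$ in terms of $\Dst$, and Lazard's interpolation
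theorem. Both are stated in Section~\ref{basis}.

\section{The blow-up near $x^r\chi$}

\subsection{Coordinates}

The functions
\[
  u_1(\delta) = p^{-r}\delta(p) - 1, \qquad
  u_2(\delta) = \chi(\gamma)^{-r-1}\delta(\chi(\gamma)) - 1
\]
are coordinates on $\sT$ centered at $x^r\chi$. Let $U$ be the affinoid given by $|1+u_1| = 1$
and $|u_2| \leq |p|$. Since $v_p(\delta(p)) = r \geq 1$ on $U$, the only character of the form
$x^{-i}$ or $x^i\chi$, $i \geq 0$, in $U$ is $x^r\chi$. The part of $\tT$ on which
$\delta_1\delta_2^{-1} \in U$ is
\begin{equation}\label{chart}
  \bigl\{(\delta_1,\delta_2,\ \xi_1:\xi_2) \in \sT \times \sT \times \PP^1 \ \big|\
  \delta_1\delta_2^{-1} \in U,\ \ u_2\xi_1 = u_1\xi_2\bigr\},
\end{equation}
where $u_i = u_i(\delta_1\delta_2^{-1})$. This is the usual model of a blow-up along a smooth
center. Indeed, where $\xi_i \neq 0$, the function $u_i$ is a coordinate on \eqref{chart} and
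generates the ideal $(u_1,u_2)$. Moreover, if this ideal becomes invertible on a space $Y$ over
the base, then $(u_1:u_2)$ is the only map $Y \to \PP^1$ satisfying the equation
in~\eqref{chart}.

\subsection{The points attached to representations}\label{points}

Off the center, $H^1(\R_E(\delta_1\delta_2^{-1}))$ is a line \cite{Col08}, and the point
$(\delta_1,\delta_2)$ stands for the unique non-split extension. On the exceptional fiber the
dictionary is as follows. Let $A = \mathcal{O}(U)$, let $\delta_U \in \sT(A)$ be the universal
character, and let $\gm = (u_1,u_2) \subset A$. View $\xi = (\xi_1,\xi_2) \in E^2$ as the tangent
vector $\gm \to \gm/\gm^2 \to E$ with $u_i \mapsto \xi_i$. Applied to coefficients, it gives a
map
\[
  \xi : \gm\R_A \to \R_E, \qquad u_1f_1 + u_2f_2 \mapsto \xi_1\bar{f}_1 + \xi_2\bar{f}_2,
\]
where the bar is reduction modulo $\gm$.

\begin{theorem}[Chenevier {\cite[Th\'eor\`eme 2.33]{Che}}]\label{chenevier}
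The $A$-module $H^1(\gm\R_A(\delta_U))$ is free of rank one. If the cocycle
$C = (C_1,C_2) \in (\gm\R_A)^2$ represents a generator, then $\xi \mapsto \xi(C)$ induces a
bijection from $\PP^1(E)$ to the set of lines in $H^1(\R_E(x^r\chi))$.
\end{theorem}

By definition (see also \cite[Definition 5.1]{CGY}), a point $(\delta_1,\delta_2,\xi_1:\xi_2)$
with $\delta_1\delta_2^{-1} = x^r\chi$ stands for the extension with cocycle $\xi(C)$, twisted
by $\delta_2$. Note that Theorem~\ref{chenevier} does not say which point corresponds to which
filtered module.

Suppose that $X^2 - aX + p^{l-1}$ has a root $y \in E$ with $0 < v_p(y) < (l-1)/2$. Then
$\Dr(V^*_{l,a})$ is a non-split extension of $\R_E(\mu_{1/y}\chi^{1-l})$ by $\R_E(\mu_y)$
\cite[Proposition 3.1]{Ber12}, and this extension is the point attached to $V^*_{l,a}$.
Likewise, we shall see that $\Dr(V^*_{k,\sL})$ is a non-split extension of
$\R_E(\mu_{1/\alpha}\chi^{1-k})$ by $\R_E(\mu_\alpha)$, and this is the point attached to
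$V^*_{k,\sL}$. There is no ambiguity, because the submodule must be generated by the line
$D_{\mathrm{cris}}(V^*_{k,\sL})^{\varphi = \alpha} = Ee_2$. The quotient of these last two
characters is $x^r\chi$.

\section{Residues on the exceptional fiber}\label{fiber}

For $f \in \R_A$, with $A$ any affinoid algebra, let $\Res(f)$ be the residue of $f\,dt$, that
is, the coefficient of $T^{-1}$ in $f/(1+T)$. The following properties are standard.

\begin{lemma}\label{res}
\begin{enumerate}
\item[(i)] We have $\Res(\psi f) = \Res(\varphi f) = \Res(f)$ and
  $\Res(\gamma f) = \chi(\gamma)^{-1}\Res(f)$.
\item[(ii)] If $H \in \R_E^+$ vanishes at $\zeta - 1$ for every $p$-power root of unity
  $\zeta \neq 1$, then $H/t \in \R_E$ and $\Res(H/t) = H(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of $\Res$ is the image of $(1+T)\frac{d}{dT}$. This operator commutes with $\psi$
and $\gamma$ up to non-zero constants, so for $\psi$ and $\gamma$ it is enough to take
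$f = 1/T$. Now $\psi(1/T) = 1/T$ and $\gamma(1/T) \in \chi(\gamma)^{-1}/T + \R_A^+$. The formula
for $\varphi$ follows from $\psi\varphi = 1$.

(ii) The zeros of $t/T$ are the points $\zeta - 1$ with $\zeta \neq 1$, they are simple, and
$t/T$ has constant term $1$. Hence $H/t \in H(0)/T + \R_E^+$.
\end{proof}

Put $\rho(f) = \Res(t^rf)$. By (i) we have $\rho(\varphi f) = p^{-r}\rho(f)$ and
$\rho(\gamma f) = \chi(\gamma)^{-r-1}\rho(f)$. So, for any character $\delta$,
\begin{equation}\label{key}
  \rho(d_if) = u_i(\delta)\,\rho(f) \qquad (i = 1,2).
\end{equation}
For $\delta = x^r\chi$ the right side is zero. Thus $(c_1,c_2) \mapsto (\rho(c_1),\rho(c_2))$
defines a linear map $\rho : H^1(\R_E(x^r\chi)) \to E^2$.

\begin{proposition}\label{coordinates}
There is a constant $\kappa \in \qp$ such that $\rho(\xi(C)) = \kappa\cdot(\xi_1,\xi_2)$ for all
$\xi \in E^2$.
\end{proposition}

\begin{proof}
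Apply $\rho$ to the relation $d_2C_1 = d_1C_2$. By \eqref{key},
\[
  u_2\,\rho(C_1) = u_1\,\rho(C_2).
\]
In the completion $\qp[[u_1,u_2]]$ of $\mathcal{O}(U)$ at $\gm$, this forces $\rho(C_i) = Ku_i$
for a single power series $K$. Let $\kappa$ be its constant term. As $\rho$ is
$\mathcal{O}(U)$-linear and commutes with reduction modulo $\gm$, we get
$\rho(\xi(C_i)) = \xi(\rho(C_i)) = \kappa\xi_i$.
\end{proof}

\section{The residues of $V^*_{k,\sL}$}\label{semistable}

\subsection{A basis of $\Dr(V^*_{k,\sL})$}\label{basis}

Adjoin to $\R_E$ a variable $\log T$, with
\[
  \varphi(\log T) = p\log T + \log\frac{\varphi(T)}{T^p}, \qquad
  \gamma(\log T) = \log T + \log\frac{\gamma(T)}{T}.
\]
Let $N$ be the $\R_E$-linear derivation with $N(\log T) = 1/q$. Choose compatible primitive
$p^m$-th roots of unity $\zeta_{p^m}$, and put $E_m = E \otimes_{\qp} \qp(\zeta_{p^m})$. For
$f \in \R_E[\log T, 1/t]$ and $m$ large, the substitution $T \mapsto \zeta_{p^m}e^{t/p^m} - 1$
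gives an element $\iota_m(f) \in E_m((t))$. For $f \in \R_E^+[\log T]$ it is defined for all
$m \geq 1$, and lies in $E_m[[t]]$. The two facts that we quote are these.

\begin{itemize}
\item (Berger \cite[Th\'eor\`eme C and \S II.2]{Ber08}.) Let $V$ be semi-stable and
  $D = \Dst(V)$. Then $\Dr(V)$ is the $(\varphi,\Gamma)$-module of those
  $z \in (\R_E[\log T,1/t] \otimes_E D)^{N=0}$ such that\footnote{Berger gives $N$ the opposite
  sign on both factors, which leaves the kernel unchanged.}
  \[
    (\iota_m \otimes \varphi^{-m})(z) \in \Fil^0\bigl(E_m((t)) \otimes_E D\bigr)
    \quad \text{for all large } m.
  \]
\item (Lazard \cite[\S 8]{Laz}.) For $j \geq 1$, the map
  $(\iota_m)_m : \R_E^+ \to \prod_{m \geq 1} E_m[t]/t^j$ is surjective. This is the
  Mittag-Leffler theorem for the open unit disc.
\end{itemize}

By the second fact we may choose $g \in \R_E^+$ such that
\begin{equation}\label{G}
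  G = g - qL_2\log T \qquad \text{satisfies} \qquad
  \iota_m(G) \equiv p^{-m}L_1 \bmod t^{r+1} \quad \text{for all } m \geq 1.
\end{equation}
Any such $g$ will do.

\begin{lemma}\label{cocycle}
The module $\Dr(V^*_{k,\sL})$ is an extension of $\R_E(\mu_{1/\alpha}\chi^{1-k})$ by
$\R_E(\mu_\alpha)$. Its class in $H^1(\R_E(x^r\chi))$ is given by the cocycle
\[
  c_1 = t^{-r-1}(p^{-1}\varphi - 1)G, \qquad c_2 = t^{-r-1}(\gamma - 1)G.
\]
\end{lemma}

\begin{proof}
Let $D = \Dst(V^*_{k,\sL})$ and $w = t^{-r-1}(e_1 + Ge_2)$. Both $e_2$ and $w$ are killed by $N$,
so they form a basis of $(\R_E[\log T,1/t] \otimes D)^{N=0}$ over $\R_E[1/t]$. The map
$\iota_m \otimes \varphi^{-m}$ sends them to non-zero scalar multiples of $e_2$ and
$t^{-r-1}(e_1 + p^m\iota_m(G)e_2)$. By \eqref{G}, these two vectors form a basis of
\[
  \Fil^0\bigl(E_m((t)) \otimes D\bigr)
  = E_m[[t]]\,e_2 \oplus E_m[[t]]\,t^{-r-1}(e_1 + L_1e_2).
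\]
An element $f$ of $\R_E[1/t]$ lies in $\R_E$ exactly when it has no poles near the boundary of
the disc, that is, when $\iota_m(f) \in E_m[[t]]$ for all large $m$. Berger's theorem therefore
gives $\Dr(V^*_{k,\sL}) = \R_Ee_2 \oplus \R_Ew$. Finally, $\varphi e_2 = \alpha e_2$,
$\gamma e_2 = e_2$ and, since $\alpha^2 = p^r$,
\[
  \varphi w = \alpha^{-1}(w + c_1e_2), \qquad \gamma w = \chi(\gamma)^{1-k}(w + c_2e_2).
\]
In particular $c_1, c_2 \in \R_E$.
\end{proof}

\subsection{Two constant terms}

\begin{proposition}\label{residues}
We have $\rho(c_1) = -qL_1$ and $\rho(c_2) = -qL_2\log\chi(\gamma)$.
\end{proposition}

\begin{proof}
Reducing \eqref{G} modulo $t$ gives
\begin{equation}\label{values}
  g(\zeta - 1) = p^{-m}L_1 + qL_2\log(\zeta - 1)
  \qquad \text{for every $\zeta$ of order $p^m$, $m \geq 1$.}
\end{equation}

We begin with $c_2$. Since $\gamma(T)/T$ is a unit in $\zp[[T]]$, the function
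\[
  H_2 = (\gamma - 1)G = \gamma(g) - g - qL_2\log\frac{\gamma(T)}{T}
\]
lies in $\R_E^+$. It vanishes at $\zeta - 1$ for $\zeta \neq 1$ by \eqref{values}, because
$\zeta$ and $\zeta^{\chi(\gamma)}$ have the same order. Lemma~\ref{res}(ii) gives
\[
  \rho(c_2) = \Res(H_2/t) = H_2(0) = -qL_2\log\chi(\gamma).
\]

For $c_1$, start from
\[
  \varphi(t)\cdot t^rc_1 = (\varphi - p)G = \varphi(g) - pg - qL_2\log\frac{\varphi(T)}{T^p}.
\]
The last term is killed by $\psi$, by \eqref{psi} and the identity
$\prod_{\eta^p = 1}(\eta(1+T) - 1) = \varphi(T)$. Applying $\psi$, we get
\[
  t\,\psi(t^rc_1) = H_1, \qquad \text{where } H_1 = g - p\,\psi(g) \in \R_E^+.
\]
By \eqref{psi} again, for every $p$-power root of unity $\zeta$,
\[
  H_1(\zeta - 1) = g(\zeta - 1) - \sum_{\eta^p = \zeta} g(\eta - 1).
\]
If $\zeta$ has order $p^m > 1$, then the $p$ roots $\eta$ have order $p^{m+1}$ and
$\prod_\eta(\eta - 1) = \zeta - 1$, so $H_1(\zeta - 1) = 0$ by \eqref{values}. If $\zeta = 1$,
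then the term $\eta = 1$ cancels $g(0)$. The other $p-1$ roots have order $p$ and satisfy
$\prod_\eta(\eta - 1) = p$. Hence, by both parts of Lemma~\ref{res},
\[
  \rho(c_1) = \Res(\psi(t^rc_1)) = \Res(H_1/t) = H_1(0)
  = -\frac{p-1}{p}L_1 - qL_2\log p = -qL_1. \qedhere
\]
\end{proof}

\begin{corollary}\label{point}
In the model \eqref{chart}, the point attached to $V^*_{k,\sL}$ is
\[
  \bigl(\mu_\alpha,\ \mu_{1/\alpha}\chi^{1-k},\ L_1 : L_2\log\chi(\gamma)\bigr).
\]
\end{corollary}

\begin{proof}
The class of $(c_1,c_2)$ is non-zero, since its image under $\rho$ is non-zero. By
Theorem~\ref{chenevier} it is the class of $\xi(C)$ for some $\xi \neq 0$, and $(\xi_1:\xi_2)$
is the coordinate we want. Propositions~\ref{coordinates} and~\ref{residues} give
\[
  \kappa\cdot(\xi_1,\xi_2) = -q\cdot(L_1,\ L_2\log\chi(\gamma)) \neq (0,0). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main} and a generalization}\label{proof}

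The two cases of Theorem~\ref{main} are instances of a single statement.

\begin{theorem}\label{general}
Let $k_n = k + h_n$, where the $h_n$ are positive multiples of $p-1$ tending to $0$ in $\zp$.
Let $a_n \in E$ tend to $\alpha$, and assume that
\begin{equation}\label{slope}
  \frac{2(a_n - \alpha)}{\alpha h_n} \longrightarrow \sL \quad \text{in } \PP^1(E).
\end{equation}
Then the points attached to $V^*_{k_n,a_n}$ converge in $\tT(E)$ to the point attached to
$V^*_{k,\sL}$.
\end{theorem}

\begin{proof}
For large $n$ we have $v_p(a_n) = r/2 < (k_n - 1)/2$, so $X^2 - a_nX + p^{k_n - 1}$ has a unique
root $y_n$ of valuation $r/2$, and $y_n \in E$. The other root $a_n - y_n = p^{k_n - 1}/y_n$ has
valuation greater than $h_n$. Since $h_n \to +\infty$ in $\mathbb{R}$, it follows that
$(a_n - y_n)/h_n \to 0$ in $E$. So $y_n \to \alpha$, and \eqref{slope} still holds with $y_n$ in
place of $a_n$.

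The pair $(\mu_{y_n}, \mu_{1/y_n}\chi^{1-k_n})$ attached to $V^*_{k_n,a_n}$ therefore tends to
$(\mu_\alpha, \mu_{1/\alpha}\chi^{1-k})$. Its quotient $\delta_n = \mu_{y_n^2}\chi^{k_n - 1}$
lies in $U$ for large $n$, and
\begin{align*}
  \frac{u_1(\delta_n)}{h_n}
    &= \frac{y_n + \alpha}{2\alpha}\cdot\frac{2(y_n - \alpha)}{\alpha h_n}
    \longrightarrow \sL \quad \text{in } \PP^1(E),\\
  \frac{u_2(\delta_n)}{h_n}
    &= \frac{\exp(h_n\log\chi(\gamma)) - 1}{h_n} \longrightarrow \log\chi(\gamma) \neq 0.
\end{align*}
In the second line we used that $p-1$ divides $h_n$. Thus the last coordinate
$(u_1(\delta_n):u_2(\delta_n))$ in \eqref{chart} tends to $(L_1 : L_2\log\chi(\gamma))$, and
Corollary~\ref{point} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both cases $h_n \to 0$ and $a_n \to \alpha$. If $\sL \neq \infty$, the quotient in
\eqref{slope} equals $\sL$ for every $n$. If $\sL = \infty$, it equals $2p^{n - n^2}/(p-1)$,
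which tends to $\infty$ in $\PP^1(E)$. So Theorem~\ref{general} applies.
\end{proof}

\noindent\textbf{Remark.} Let $a : \zp \to E$ be differentiable at $k$, with $a(k) = \alpha$,
and take $a_n = a(k_n)$. Then \eqref{slope} holds with $\sL = 2a'(k)/a(k)$. This is the
logarithmic derivative formula of \cite[\S 6.2]{CGY}.

\end{document}
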